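\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title{Record increments of the number of divisors of $n!$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer $n$ is a champ if the increment $\tau(n!)-\tau((n-1)!)$ of the divisor function exceeds all earlier increments. Erd\H{o}s, Graham, Ivi\'c and Pomerance showed that primes and their doubles are champs, and conjectured that there are infinitely many others. We prove this conjecture. In fact we show that for every positive integer $m$, the number $mp$ is a champ for a positive proportion of primes $p$, and that this happens along arbitrarily long strings of consecutive primes.
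\end{abstract}
\maketitle

\section{Introduction}
Let $\tau(n)$ be the number of divisors of $n$, and let
\[D(n)=\tau(n!)-\tau((n-1)!)\]
count the divisors of $n!$ which do not divide $(n-1)!$. Following Erd\H{o}s, Graham, Ivi\'c and Pomerance \cite{EGIP}, we call $n$ a `champ' if $D(n)>D(n')$ whenever $1\le n'<n$. Those authors proved that $p$ and $2p$ are champs for every prime $p$, and they proposed the following.

\begin{conjecture}[Erd\H{o}s, Graham, Ivi\'c and Pomerance]
There are infinitely many champs which are neither primes nor twice primes.
\end{conjecture}

They observed that this would follow from the prime $k$-tuples conjecture. The link with primes comes from their estimate
\begin{equation}\label{eq:ratio}
\frac{\tau(n!)}{\tau((n-1)!)}=1+\frac{P(n)}{n}+o(1),
\end{equation}
where $P(n)$ is the largest prime factor of $n$. Thus $\tau(n!)$ doubles at a prime, and is multiplied by about $1+1/m$ at a number $mp$ with $p$ a large prime. When $m\ge3$, whether $mp$ is a champ depends on the factorizations of the integers which precede it.

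Other work on the local behaviour of $\tau(n!)$ has concerned its growth over short intervals. Constructions of Erd\H{o}s--Rankin type give long intervals over which it grows slowly; see \cite{EGIP} and the recent paper of Freiberg \cite{Freiberg}. In the opposite direction, van Doorn has remarked that bounded gaps between primes give intervals of very rapid growth (see \cite[Problem 420]{Bloom}).

Our purpose is to prove the conjecture unconditionally. We do so for each cofactor $m$ separately, and with the correct order of magnitude.

\begin{theorem}\label{thm:main}
Let $m\in\mathbb{N}$. For all sufficiently large $x$ we have
\[\#\{p\le x:\ mp\text{ is a champ}\}\gg_m\pi(x).\]
\end{theorem}

Any one value $m\ge 3$ gives the conjecture. We also see that $n/P(n)$ takes every positive integer value infinitely often as $n$ runs over the champs. Theorem \ref{thm:main} is the case $r=1$ of a result on strings of consecutive primes. We write $p_n$ for the $n$th prime.

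\begin{theorem}\label{thm:strings}
Let $m,r\in\mathbb{N}$. For all sufficiently large $x$ we have
\[\#\{p_n\le x:\ mp_n,\dots,mp_{n+r-1}\text{ are all champs}\}\gg_{m,r}\pi(x).\]
\end{theorem}

If we ask only for infinitely many strings, then they can be confined to intervals of bounded length.

\begin{theorem}\label{thm:bounded}
There is an absolute constant $C$ with the following property. For all $m,r\in\mathbb{N}$ there are infinitely many $n$ such that $mp_n,\dots,mp_{n+r-1}$ are all champs and
\[p_{n+r-1}-p_n\le Ce^{7r}(2m)^{28m}.\]
\end{theorem}

Apart from classical estimates for primes, the proofs use three quoted results: the Bombieri--Vinogradov theorem, Brun's upper bound sieve, and a variational estimate of Maynard \cite{Maynard}. Each is stated at the point where it is needed.

\section{Champs from isolated clusters of primes}
One way to make $mp$ a champ is to place it just after numbers with prescribed smaller cofactors. This requires particular linear forms to be prime simultaneously, which is a problem of twin prime type. We instead let many numbers with the \emph{same} cofactor support one another.

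Suppose that an interval contains $mq_0<mq_1<\dots<mq_s$, with every $q_i$ prime, and contains no integer $u$ with $u/P(u)<m$. By \eqref{eq:ratio}, the increments $D(mq_i)$ grow geometrically, and each beats the increments which come before it in the interval. All the increments to the left of the interval are bounded by the value of $\tau(n!)$ where the interval begins. After $O(m\log 2m)$ steps these have been overtaken too, whatever they were. Only the number of the primes $q_i$ matters here, and not their positions, so the multidimensional sieve of Maynard \cite{Maynard} and Tao (see \cite{Polymath}) can supply them.

It remains to keep the smaller cofactors out of the interval. We count clusters of primes which lie inside a $k$-tuple of almost primes, and obtain a lower bound of the same order as the number of such $k$-tuples. An unwanted integer imposes one more sieve condition, and so saves a logarithm. We can therefore discard all the bad clusters even when the interval has length a small multiple of $\log x$. There are then enough $k$-tuples to produce a positive proportion of the primes.

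The sieve techniques in this argument are known. Averaging over tuples to obtain a positive proportion of small gaps is due to Goldston, Pintz and Y\i ld\i r\i m \cite{GPY4}, and the restriction to almost prime tuples to Pintz \cite{Pintz}. The closest earlier argument is Maynard's proof \cite{Dense} that strings of congruent primes occur with positive frequency. We evaluate the sieve sums by the Fourier method of \cite[Section 4]{Polymath}, and, as in \cite{BFM}, we obtain uniformity by including the prime factors of the differences of the shifts in a preliminary modulus. We give the details in full, since we need this uniformity.

\section{Notation}
The letters $p$ and $q$, with or without subscripts, denote primes, and $\mathbf{1}_{\mathbb{P}}$ is the indicator function of the primes. We write $\mu$ and $\phi$ for the functions of M\"obius and Euler. In Section \ref{sec:sieve}, square brackets around divisor variables denote least common multiples.

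For a set $\cH=\{h_1,\dots,h_k\}$ of $k$ distinct integers, $\nu_p$ is the number of residue classes modulo $p$ which meet $\cH$. The set is `admissible' if $\nu_p<p$ for all $p$, and its singular series is
\[\fS(\cH)=\prod_p\Bigl(1-\frac{\nu_p}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}.\]
The factor at $p$ is $1+O_k(p^{-2})$ when $p$ divides none of the differences $h_i-h_j$ with $i\ne j$.

The integer $N$ tends to infinity, while $m,r,t,k,\rho$ and all smooth functions are fixed. Unless we say otherwise, implied constants may depend on these fixed quantities. They never depend on $\cH$, on the length $L$ of an interval containing $\cH$, or on a choice of residue class. The same applies to the rate of decay of $o(1)$ terms.

\section{Outline of the proof}
We deduce the theorems from three propositions. The first is the criterion for a champ described above.

\begin{proposition}\label{prop:champ}
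Let $m\in\mathbb{N}$ and $s=\lceil4m\log 2m\rceil$. Let $q_0<q_1<\dots<q_s$ be primes, with $q_0$ sufficiently large in terms of $m$. If $P(u)\le u/m$ for every integer $u$ with $mq_0\le u\le mq_s$, then $mq_s$ is a champ.
\end{proposition}

The second provides clusters of primes.

\begin{proposition}\label{prop:lower}
Let $t\in\mathbb{N}$. There are an integer $k$ with $2\le k\le C_0e^{6t}$, where $C_0$ is absolute, and a real number $0<\rho\le1/10$ for which the following holds. Given an admissible set $\cH=\{h_1,\dots,h_k\}\subseteq[0,\log N]$, let $\cA(\cH)$ be the set of integers $N\le n<2N$ such that
\begin{enumerate}
\item $\prod_{i=1}^k(n+h_i)$ has no prime factor $p\le N^\rho$;
\item at least $t$ of the numbers $n+h_i$ are prime.
\end{enumerate}
Then for large $N$ we have
\[\#\cA(\cH)\gg\frac{\fS(\cH)N}{(\log N)^k}.\]
\end{proposition}

The third bounds the number of clusters which fail to be isolated.

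\begin{proposition}\label{prop:upper}
Fix $k,m\in\mathbb{N}$ and $0<\rho\le1/10$. Let $L\le\log N$ be a positive integer, and let $\cH=\{h_1,\dots,h_k\}\subseteq[0,L]$ be admissible. Let $\cB(\cH,L)$ be the set of integers $N\le n<2N$ such that
\begin{enumerate}
\item $\prod_{i=1}^k(n+h_i)$ has no prime factor $p\le N^\rho$;
\item for some integer $b\in[0,mL]\setminus\{mh_1,\dots,mh_k\}$, the number $mn+b$ has no prime factor in $(m,N^\rho]$.
\end{enumerate}
Then for large $N$ we have
\[\#\cB(\cH,L)\ll\frac{L}{\log N}\cdot\frac{\fS(\cH)N}{(\log N)^k}.\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:strings} and \ref{thm:bounded}]
Let $s$ be as in Proposition \ref{prop:champ}, put $t=s+r$, and take $k$ and $\rho$ from Proposition \ref{prop:lower}. Write $\cA^*(\cH,L)=\cA(\cH)\setminus\cB(\cH,L)$. By Propositions \ref{prop:lower} and \ref{prop:upper} there is a constant $\eta=\eta(m,r)\in(0,1)$ such that
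\begin{equation}\label{eq:isolated}
\#\cA^*(\cH,L)\gg\frac{\fS(\cH)N}{(\log N)^k}
\end{equation}
whenever $N$ is large, $L\le\eta\log N$, and $\cH\subseteq[0,L]$ is admissible of size $k$.

Let $n\in\cA^*(\cH,L)$. We claim that
\begin{equation}\label{eq:cofactor}
P(u)\le u/m\qquad\text{for all integers }mn\le u\le m(n+L).
\end{equation}
If $u=m(n+h_i)$, then $P(u)\le\max(m,n+h_i)=u/m$. Any other $u$ in this range has a prime factor $p\in(m,N^\rho]$, and then $P(u)\le\max(p,u/p)\le u/m$. This proves \eqref{eq:cofactor}.

Now list all the primes in $[n,n+L]$ as $q_0<q_1<\cdots$. There are at least $s+r$ of them. For $s\le j<s+r$ we may apply Proposition \ref{prop:champ} to $q_{j-s},\dots,q_j$, by \eqref{eq:cofactor}. Hence
\begin{equation}\label{eq:string}
mq_s,\ mq_{s+1},\ \dots,\ mq_{s+r-1}\quad\text{are all champs},
\end{equation}
and $q_s,\dots,q_{s+r-1}$ are consecutive primes in $[n,n+L]$.

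For Theorem \ref{thm:bounded}, let $\cH$ consist of the $k$ smallest primes exceeding $k$, and let $L$ be the largest of these. This set avoids the class $0$ modulo each $p\le k$, so it is admissible. Chebyshev's estimates give $L\ll k\log k\ll e^{7t}\ll e^{7r}(2m)^{28m}$, with absolute implied constants. By \eqref{eq:isolated}, the set $\cA^*(\cH,L)$ is non-empty for every large $N$, and the theorem follows from \eqref{eq:string}.

For Theorem \ref{thm:strings}, take $N=\lfloor x/3\rfloor$ and $L=\lfloor\eta\log N\rfloor$. Let $\cH$ run over all sets of $k$ multiples of $k!$ in $[0,L]$. There are $\gg(\log N)^k$ such sets. Each has $\nu_p=1$ for $p\le k$, so it is admissible and satisfies
\[\fS(\cH)\ge\prod_{p>k}\Bigl(1-\frac kp\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}\gg1.\]
If $n\in\cA^*(\cH,L)$, then $\cH$ is precisely the set of integers $h\in[0,L]$ for which $m(n+h)$ has no prime factor in $(m,N^\rho]$. The sets $\cA^*(\cH,L)$ are therefore pairwise disjoint, and by \eqref{eq:isolated} their union has $\gg N$ elements. Each element $n$ gives a string \eqref{eq:string} with $q_s\le x$. Since $n\le q_s\le n+L$, no string arises from more than $L+1$ values of $n$. We obtain $\gg N/\log N\gg\pi(x)$ different strings. This proves Theorem \ref{thm:strings}, and with it Theorem \ref{thm:main}.
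\end{proof}

We prove Proposition \ref{prop:champ} in Section \ref{sec:increments}, Proposition \ref{prop:lower} in Sections \ref{sec:sieve} and \ref{sec:choice}, and Proposition \ref{prop:upper} in Section \ref{sec:upper}.

\section{Increments of the divisor function}\label{sec:increments}
Put $T(u)=\tau(u!)$, and define $\delta(u)\ge0$ by $T(u)=(1+\delta(u))T(u-1)$. Then $T$ is non-decreasing, and
\begin{equation}\label{eq:D}
D(u)=\delta(u)T(u-1)=\frac{\delta(u)}{1+\delta(u)}T(u).
\end{equation}
For completeness we prove the estimate \eqref{eq:ratio} of \cite{EGIP}.

\begin{lemma}\label{lem:ratio}
For $u\ge2$ we have $\delta(u)=P(u)/u+O(u^{-1/2}\log u)$.
\end{lemma}

\begin{proof}
Let $a_p$ and $b_p$ be the exponents of $p$ in $u$ and in $(u-1)!$ respectively. Then
\[1+\delta(u)=\prod_{p\mid u}\Bigl(1+\frac{a_p}{b_p+1}\Bigr).\]
For $p\mid u$ we have $b_p+1\ge\lfloor(u-1)/p\rfloor+1=u/p$. Since $\sum_pa_p\ll\log u$, the product of the factors with $p\le u^{1/2}$ is $1+O(u^{-1/2}\log u)$. If $P(u)\le u^{1/2}$ we are done, because then $P(u)/u\le u^{-1/2}$. Otherwise there is one more factor, at $p=P(u)$. For this prime $a_p=1$ and $b_p+1=u/p$, so the factor is $1+P(u)/u$.
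\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:champ}]
In this proof $o(1)$ refers to the limit $q_0\to\infty$. We may assume that $q_0>m$, so that $P(mq_i)=q_i$. By Lemma \ref{lem:ratio},
\[\delta(mq_i)=\frac1m+o(1)\ge\frac1{2m}\qquad(0\le i\le s).\]
Let $v=mq_s$. As $\log(1+1/(2m))\ge1/(4m)$, the contribution of $mq_0,\dots,mq_{s-1}$ to the growth of $T$ gives
\[T(v-1)\ge\Bigl(1+\frac1{2m}\Bigr)^sT(mq_0-1)\ge2m\,T(mq_0-1).\]
Hence for $1\le u<mq_0$ we have
\[D(u)<T(u)\le T(mq_0-1)\le\frac{T(v-1)}{2m}\le D(v).\]
For $mq_0\le u<v$, the hypothesis and Lemma \ref{lem:ratio} give $\delta(u)\le1/m+o(1)$ uniformly. By \eqref{eq:D},
\[D(u)\le\Bigl(\frac1{m+1}+o(1)\Bigr)T(v-1),\qquad D(v)=\Bigl(\frac1m+o(1)\Bigr)T(v-1).\]
Thus $D(u)<D(v)$ in this range as well, once $q_0$ is large in terms of $m$.
\end{proof}

\section{Uniform sieve estimates}\label{sec:sieve}
Fix $k\ge2$, and let $\cH=\{h_1,\dots,h_k\}\subseteq[0,\log N]$ be admissible. Put $z=\log\log\log N$, and let $W$ be the product of those primes which are at most $z$ or which divide $\prod_{i<j}(h_i-h_j)$. Then $W\le(\log N)^{k^2}$ for large $N$. We set
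\[R=N^{1/5},\qquad B=\frac{\phi(W)}{W}\log R.\]

\begin{lemma}\label{lem:euler}
Let $\Phi:\mathbb{R}^l\to\mathbb{R}$ be a fixed smooth function of compact support, and for $\bd=(d_1,\dots,d_l)\in\mathbb{N}^l$ put
\begin{equation}\label{eq:lambda}
\lambda_\bd=\mu(d_1)\cdots\mu(d_l)\,\Phi\Bigl(\frac{\log d_1}{\log R},\dots,\frac{\log d_l}{\log R}\Bigr).
\end{equation}
Let $\sum'$ denote a sum over those $\bd,\be$ for which $W,[d_1,e_1],\dots,[d_l,e_l]$ are pairwise coprime. If $g$ is either the identity function or $\phi$, then
\begin{equation}\label{eq:euler1}
\sideset{}{'}\sum_{\bd,\be}\frac{\lambda_\bd\lambda_\be}{\prod_ig([d_i,e_i])}
=\frac1{B^l}\Bigl(\int_{[0,\infty)^l}(\partial_1\cdots\partial_l\Phi)^2+o(1)\Bigr).
\end{equation}
Moreover, uniformly for primes $q\nmid W$ and $1\le j\le l$,
\begin{equation}\label{eq:euler2}
\sideset{}{'}\sum_{\substack{\bd,\be\\ q\nmid d_ie_i\ (i\ne j)}}\frac{\lambda_\bd\lambda_\be}{[q,d_j,e_j]\prod_{i\ne j}[d_i,e_i]}\ll\frac{1}{qB^l}\Bigl(\frac{\log q}{\log R}\Bigr)^2.
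\end{equation}
\end{lemma}

\begin{proof}
Fourier inversion, applied to $e^{x_1+\dots+x_l}\Phi(x)$, gives a Schwartz function $f$ with
\begin{equation}\label{eq:fourier}
\Phi(x)=\int_{\mathbb{R}^l}f(\xi)\exp\Bigl(-\sum_{i=1}^l(1+\ii\xi_i)x_i\Bigr)\,d\xi.
\end{equation}
Write $s_i=(1+\ii\xi_i)/\log R$ and $s_i'=(1+\ii\xi_i')/\log R$. On inserting \eqref{eq:fourier} twice, the left side of \eqref{eq:euler1} becomes
\begin{equation}\label{eq:integral}
\iint f(\xi)f(\xi')\prod_{p\nmid W}K_p\,d\xi\,d\xi',
\end{equation}
where
\[K_p=1-\frac1{g(p)}\sum_{i=1}^l\bigl(p^{-s_i}+p^{-s_i'}-p^{-s_i-s_i'}\bigr).\]
The interchange of sum and integral is valid, since the absolute values of the terms of this Euler product have sum at most
\[\prod_p\bigl(1+6l\,p^{-1-1/\log R}\bigr)\ll(\log R)^{6l}.\]
By this bound and the rapid decay of $f$, we may restrict \eqref{eq:integral} to the region where all $|\xi_i|,|\xi_i'|\le(\log R)^{1/2}$, with an error $O_A((\log R)^{-A})$ for any $A$. This error is negligible, as $B\le\log R$.

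In this region each $\sigma\in\{s_i,s_i',s_i+s_i'\}$ has positive real part and satisfies $|\sigma|\ll(\log R)^{-1/2}$. In particular $|\sigma|\log W=o(1)$, and so the simple pole of the zeta function gives
\[\prod_{p\nmid W}(1-p^{-1-\sigma})=\frac1{\zeta(1+\sigma)}\prod_{p\mid W}(1-p^{-1-\sigma})^{-1}=(1+o(1))\frac{\sigma W}{\phi(W)}.\]
We also have
\[K_p=(1+O(p^{-2}))\prod_{i=1}^l\frac{(1-p^{-1-s_i})(1-p^{-1-s_i'})}{1-p^{-1-s_i-s_i'}}.\]
Every $p\nmid W$ exceeds $z$, and $z\to\infty$. Therefore, uniformly in our region,
\begin{equation}\label{eq:K}
\prod_{p\nmid W}K_p=\frac{1+o(1)}{B^l}\prod_{i=1}^l\frac{(1+\ii\xi_i)(1+\ii\xi_i')}{2+\ii\xi_i+\ii\xi_i'}.
\end{equation}
We substitute this into \eqref{eq:integral}. As $f$ is Schwartz, the $o(1)$ term contributes $o(B^{-l})$, and we may restore the full range of integration with an error of the same size. Finally we write
\[\frac1{2+\ii\xi_i+\ii\xi_i'}=\int_0^\infty e^{-(1+\ii\xi_i)x_i}e^{-(1+\ii\xi_i')x_i}\,dx_i.\]
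By \eqref{eq:fourier}, the integrals over $\xi$ and over $\xi'$ are then each equal to $(-1)^l\partial_1\cdots\partial_l\Phi(x)$. This proves \eqref{eq:euler1}.

The left side of \eqref{eq:euler2} is also given by \eqref{eq:integral}, with $g$ the identity, except that $K_q$ is replaced by
\[K_q^*=\frac{(1-q^{-s_j})(1-q^{-s_j'})}{q}.\]
Since $|K_q^*|\le4/q$, the restriction to our region now costs $O_A(q^{-1}(\log R)^{-A})$, which is acceptable for $A=l+2$. We have $|K_q|\ge1/2$ because $q>z$, and $|1-q^{-\sigma}|\le|\sigma|\log q$ when $\sigma$ has positive real part. Thus
\[\Bigl|\frac{K_q^*}{K_q}\Bigr|\le\frac2q\Bigl(\frac{\log q}{\log R}\Bigr)^2(1+|\xi_j|)(1+|\xi_j'|).\]
Multiplying by \eqref{eq:K} and integrating absolute values gives \eqref{eq:euler2}.
\end{proof}

Let $\mathcal{R}_k=\{x\in[0,1]^k:x_1+\dots+x_k\le1\}$. For a real square-integrable function $G$ supported on $\mathcal{R}_k$, put
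\[I(G)=\int_{[0,1]^k}G^2,\qquad
J_j(G)=\int_{[0,1]^{k-1}}\Bigl(\int_0^1G(x)\,dx_j\Bigr)^2\prod_{i\ne j}dx_i.\]
Now fix a smooth $G$ with compact support in the interior of $\mathcal{R}_k$, and a smooth compactly supported $\chi:\mathbb{R}\to\mathbb{R}$ equal to $1$ on $[-1,2]$. Define
\[F(x)=\chi(x_1)\cdots\chi(x_k)\int_{x_1}^\infty\dotsi\int_{x_k}^\infty G(y)\,dy_k\cdots dy_1.\]
On $[0,\infty)^k$ we have $\partial_1\cdots\partial_kF=(-1)^kG$, and $F$ vanishes there when $x_1+\dots+x_k\ge1$. Let $\lambda_\bd$ be given by \eqref{eq:lambda} with $l=k$ and $\Phi=F$. These coefficients are bounded, and vanish unless $d_1\cdots d_k<R$. Our weights are
\[w_n=\Bigl(\sum_{d_1\mid n+h_1,\ \dots,\ d_k\mid n+h_k}\lambda_\bd\Bigr)^2.\]

\begin{lemma}\label{lem:sums}
Suppose that $v+h_i$ is coprime to $W$ for every $i$. Let $\sum^*$ denote a sum over $N\le n<2N$ with $n\equiv v\pmod W$, and put $X=N/(WB^k)$. Then, for $1\le j\le k$ and uniformly for primes $q\nmid W$,
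\begin{align}
\sideset{}{^*}\sum_nw_n&=(I(G)+o(1))X,\label{eq:S1}\\
\sideset{}{^*}\sum_n\mathbf{1}_{\mathbb{P}}(n+h_j)w_n&=\Bigl(\frac{J_j(G)}5+o(1)\Bigr)X,\label{eq:S2}\\
\sideset{}{^*}\sum_{n:\ q\mid n+h_j}w_n&\ll\frac Xq\Bigl(\frac{\log q}{\log R}\Bigr)^2+N^{1/2}.\label{eq:S3}
\end{align}
\end{lemma}

\begin{proof}
Note that $X\ge N(\log N)^{-k^2-k}$. In each sum we open the square defining $w_n$, and count the $n$ with $[d_i,e_i]\mid n+h_i$ for all $i$. No prime factor of $W$ divides any $n+h_i$, and a prime dividing two of the $n+h_i$ would divide $W$. So only the pairs $\bd,\be$ occurring in $\sum'$ contribute. For such a pair, $n$ lies in one residue class to the modulus
\[Q=W\prod_{i=1}^k[d_i,e_i].\]
If $\lambda_\bd\lambda_\be\ne0$, then $Q$ is square-free and $Q\le WR^2\le N^{9/20}$.

For \eqref{eq:S1}, the number of these $n$ is $N/Q+O(1)$. The errors have total size
\[\ll\Bigl(\sum_\bd|\lambda_\bd|\Bigr)^2\ll R^2(\log R)^{2k}\ll N^{1/2},\]
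and \eqref{eq:euler1} evaluates the main term. For \eqref{eq:S3}, the condition $q\mid n+h_j$ forces $q\nmid d_ie_i$ for $i\ne j$, and replaces $[d_j,e_j]$ by $[q,d_j,e_j]$ in the modulus. The errors are bounded as before, and \eqref{eq:euler2} applies to the main term.

In \eqref{eq:S2}, the number $n+h_j$ is a prime larger than $R$, so $d_j=e_j=1$. The class of $n+h_j$ modulo $Q$ is then reduced. Indeed, if $p\mid[d_i,e_i]$ with $i\ne j$, then $p\nmid W$ and so $n+h_j\equiv h_j-h_i\not\equiv0\pmod p$. Since $0\le h_j\le\log N$, the number of $n$ counted is
\[\frac{\pi(2N)-\pi(N)}{\phi(Q)}+O(E(Q)),\]
where
\[E(Q)=\log N+\max_{y\in\{N,2N\}}\ \max_{(a,Q)=1}\Bigl|\pi(y;Q,a)-\frac{\pi(y)}{\phi(Q)}\Bigr|.\]
The Bombieri--Vinogradov theorem (see \cite[Chapter 17]{IK}) gives
\[\sum_{Q\le N^{9/20}}E(Q)\ll_A\frac N{(\log N)^{A}}\]
for every $A$, and trivially $E(Q)\ll N/\phi(Q)$ in this range. A square-free $Q$ with $\omega(Q)$ prime factors comes from at most $(3k)^{\omega(Q)}$ pairs $\bd,\be$. By the Cauchy--Schwarz inequality, the errors have total size
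\[\ll\Bigl(N\sum_{Q\le N}\frac{\mu(Q)^2(3k)^{2\omega(Q)}}{\phi(Q)}\Bigr)^{1/2}\Bigl(\sum_{Q\le N^{9/20}}E(Q)\Bigr)^{1/2}=o(X),\]
since the first sum over $Q$ is $(\log N)^{O(1)}$.

For the main term we use \eqref{eq:euler1} with $g=\phi$, $l=k-1$ and $\Phi$ the restriction of $F$ to $x_j=0$. On $[0,\infty)^{k-1}$ the mixed derivative of this function is $(-1)^{k-1}\int_0^1G\,dx_j$. By the prime number theorem, the main term is therefore
\[\frac{(J_j(G)+o(1))N}{\phi(W)B^{k-1}\log N}=(J_j(G)+o(1))\frac{\log R}{\log N}X.\]
As $\log R/\log N=1/5$, we obtain \eqref{eq:S2}.
\end{proof}

\section{Choice of weight and counting of clusters}\label{sec:choice}
We take the function $G$ from the following result, which is \cite[Proposition 4.3(3)]{Maynard}.

\begin{lemma}[Maynard]\label{lem:maynard}
For every sufficiently large $k$ there is a Riemann-integrable function $G$, supported on $\mathcal{R}_k$ and with $I(G)>0$, such that
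\[\sum_{j=1}^kJ_j(G)>(\log k-2\log\log k-2)\,I(G).\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $k=\lfloor C_0e^{6t}\rfloor$. If the absolute constant $C_0$ is large enough, then Lemma \ref{lem:maynard} applies and $\log k-2\log\log k-2\ge\frac56\log k\ge5t$. So there is a function $G$ with
\[\kappa=\frac15\sum_{j=1}^kJ_j(G)-tI(G)>0.\]
The functionals $I$ and $J_j$ are continuous on $L^2(\mathcal{R}_k)$. We may therefore assume that $G$ is smooth and has compact support in the interior of $\mathcal{R}_k$. We use the corresponding weights $w_n$, and fix a class $v$ as in Lemma \ref{lem:sums}.

Let $0<\rho\le1/10$, and call $n$ `rough' if $\prod_i(n+h_i)$ has no prime factor $p\le N^\rho$. If $n\equiv v\pmod W$ is not rough, then $q\mid n+h_j$ for some $j$ and some prime $q\le N^\rho$ with $q\nmid W$. By \eqref{eq:S3},
\[\sideset{}{^*}\sum_{n\text{ not rough}}w_n\ll\frac{X}{(\log R)^2}\sum_{q\le N^\rho}\frac{(\log q)^2}q+N^{3/5}\ll(\rho^2+o(1))X,\]
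where the implied constants do not depend on $\rho$. Together with \eqref{eq:S1} and \eqref{eq:S2}, this gives
\[\sideset{}{^*}\sum_{n\text{ rough}}\Bigl(\sum_{j=1}^k\mathbf{1}_{\mathbb{P}}(n+h_j)-t\Bigr)w_n\ge(\kappa-O(\rho^2)+o(1))X.\]
We fix $\rho$ so small that the right side is at least $\kappa X/2$ for large $N$.

If $n$ is rough, then each $n+h_i\le3N$ has at most $2/\rho$ prime factors, and so $w_n\ll1$. The summand on the left is thus bounded, and it can be positive only when $n\in\cA(\cH)$. It follows that $\cA(\cH)$ has $\gg X$ elements in the class $v\pmod W$.

There are $\prod_{p\mid W}(p-\nu_p)$ choices for this class. Summing over them, we find that
\[\#\cA(\cH)\gg\frac{N}{(\log R)^k}\prod_{p\mid W}\Bigl(1-\frac{\nu_p}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}.\]
The factors of $\fS(\cH)$ with $p\nmid W$ have product $1+O(1/z)$, and the proposition follows.
\end{proof}

\section{Removal of the smaller cofactors}\label{sec:upper}
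We use Brun's sieve in the following standard form; see \cite[Theorem 2.2]{HR}.

\begin{lemma}\label{lem:brun}
Fix $K\in\mathbb{N}$ and $0<\rho\le1/10$. For each prime $p\le N^\rho$, let $\Omega_p$ be a set of at most $\min(K,p-1)$ residue classes modulo $p$. Then the number of integers $N\le n<2N$ lying in none of these classes is
\[\ll_{K,\rho}N\prod_{p\le N^\rho}\Bigl(1-\frac{\#\Omega_p}p\Bigr).\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix an integer $b\in[0,mL]\setminus\{mh_1,\dots,mh_k\}$, and put
\[\Delta_b=\prod_{i=1}^k|b-mh_i|\ge1.\]
For $p\le N^\rho$, let $\Omega_p$ consist of the $\nu_p$ classes $-h_i\pmod p$. If $p>\max(m,k+1)$ and $p\nmid\Delta_b$, we add the class on which $p\mid mn+b$. This class is different from the others, because $p\nmid b-mh_i$ for each $i$. An integer $n$ which belongs to $\cB(\cH,L)$ on account of this $b$ avoids every $\Omega_p$.

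We apply Lemma \ref{lem:brun} with $K=k+1$, and use the inequality $1-(\nu_p+1)/p\le(1-\nu_p/p)(1-1/p)$. The number of such $n$ is
\[\ll N\frac{\Delta_b}{\phi(\Delta_b)}\prod_{p\le N^\rho}\Bigl(1-\frac{\nu_p}p\Bigr)\Bigl(1-\frac1p\Bigr)\ll\frac{\Delta_b}{\phi(\Delta_b)}\cdot\frac{\fS(\cH)N}{(\log N)^{k+1}}.\]
The last step uses Mertens' theorem, and the fact that $\nu_p=k$ for all $p>N^\rho$ when $N$ is large.

It remains to sum over $b$. Each $|b-mh_i|$ lies between $1$ and $mL$, and for fixed $i$ it takes any given value at most twice. H\"older's inequality gives
\[\sum_b\frac{\Delta_b}{\phi(\Delta_b)}\le\sum_b\prod_{i=1}^k\frac{|b-mh_i|}{\phi(|b-mh_i|)}\le2\sum_{a\le mL}\Bigl(\frac a{\phi(a)}\Bigr)^k.\]
Write $(a/\phi(a))^k=\prod_{p\mid a}(1+c_p)$, where $0<c_p\ll1/p$. Expanding this product as a sum over divisors of $a$, we see that the last sum is at most
\[mL\prod_p\Bigl(1+\frac{c_p}p\Bigr)\ll L.\]
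Hence $\#\cB(\cH,L)\ll L\,\fS(\cH)N(\log N)^{-k-1}$, as required.
\end{proof}

\end{document}
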